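\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\RP}{\mathbb{RP}^1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\proj}{proj}
\allowdisplaybreaks

\title{Hausdorff measure of self-affine sets\\ beyond domination and beyond the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

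\begin{document}
\maketitle

\begin{abstract}
We show that an irreducible self-affine set in $\R^d$ has positive Hausdorff measure at its affinity dimension exactly when some equilibrium state projects to a Frostman measure. No domination or separation is assumed. When the equilibrium state is a Gibbs measure, positivity can also be read off from the slices or the projection in a single Furstenberg direction. This extends a theorem of B\'ar\'any on dominated planar sets. We then give a checkable sufficient condition in the plane. It yields an explicit open family of strongly irreducible, strongly separated sets of dimension greater than $3/2$ with positive and finite Hausdorff measure, answering a question of B\'ar\'any, K\"aenm\"aki and Yu. We also show that bounded density of the projected K\"aenm\"aki measure in almost every Furstenberg direction does not imply positive measure.
\end{abstract}

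\section{Introduction}

Fix a finite alphabet $\cA$ with at least two symbols, and an iterated function system (IFS) $\Phi=\{f_i(x)=A_ix+t_i\}_{i\in\cA}$ on $\R^d$ in which every $A_i$ is invertible and $\|A_i\|<1$. Its attractor, the \emph{self-affine set} $X$, is the only non-empty compact solution of
\[
X=\bigcup_{i\in\cA}f_i(X),
\]
see Hutchinson \cite{Hu}. The \emph{strong separation condition} (SSC) means that this union is disjoint. We write $\cH^t$ for the $t$-dimensional Hausdorff measure and
\[
\cH^t_\infty(E)=\inf\Big\{\sum_j(\operatorname{diam}U_j)^t:E\subseteq\bigcup_jU_j\Big\}
\]
for the Hausdorff content. The two have the same null sets.

For similarities, the Hausdorff measure at the similarity dimension is well understood. It is positive if and only if the open set condition holds, by the work of Hutchinson \cite{Hu}, Bandt and Graf \cite{BG} and Schief \cite{Sc}.

The affine analogue of the similarity dimension is due to Falconer \cite{F88}. Let $\alpha_1(A)\geq\dots\geq\alpha_d(A)$ be the singular values of $A$. For $0<t\leq d$ and $k=\lceil t\rceil-1$, put
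\[
\varphi^t(A)=\alpha_1(A)\cdots\alpha_k(A)\,\alpha_{k+1}(A)^{t-k}.
\]
This function is submultiplicative. We assume throughout that $\sum_i|\det A_i|\leq1$. The \emph{affinity dimension} is then the unique $s\in(0,d]$ with
\[
\lim_{n\to\infty}\frac1n\log\sum_{i_1,\dots,i_n\in\cA}\varphi^s(A_{i_1}\cdots A_{i_n})=0,
\]
and the letter $s$ is reserved for it. It bounds $\dim_{\rm H}X$ from above. Equality holds for almost all translations if $\|A_i\|<1/2$ \cite{F88,So}, and for strongly irreducible planar systems with the SSC \cite{BHR}. See \cite{LPZ} for recent progress in higher dimensions.

Much less is known about $\cH^s(X)$. The problem of deciding when it is positive and finite goes back at least to Falconer \cite{F92}. B\'ar\'any, K\"aenm\"aki and Yu \cite{BKY} solved it for dominated irreducible planar systems with the SSC and $s\leq1$. They asked whether a strongly irreducible, strictly affine set with the SSC and $s>1$ can have positive measure at all.

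The closest work to ours is that of B\'ar\'any \cite{Ba}, on dominated planar systems with $1<s\leq2$. He proved that $\cH^s(X)>0$ is equivalent to a Frostman bound for the K\"aenm\"aki measure, and also to the positivity of the integrated Hausdorff content of the slices in one, or in every, Furstenberg direction. His proof uses the transfer operator of a H\"older potential, which is where domination enters. His examples of positive measure have triangular linear parts and random translations, so they leave the question of \cite{BKY} open.

Our first aim is to prove B\'ar\'any's characterisation without domination, in every ambient dimension and for every $s$. Our second aim is to show that positive measure occurs, robustly, among strongly irreducible systems with $s>1$.

\subsection{Main results}

Let $\Sigma=\cA^{\mathbb N}$, let $\sigma$ be the left shift, and let $\Sigma_*$ be the set of finite words. A word $w=i_1\cdots i_n$ has length $|w|=n$ and determines a cylinder $[w]\subseteq\Sigma$. We put $f_w=f_{i_1}\circ\dots\circ f_{i_n}$ and $A_w=A_{i_1}\cdots A_{i_n}$, and $A_w^T$ is the transpose of this product. The natural projection $\pi\colon\Sigma\to X$ is $\pi(\omega)=\lim_nf_{\omega|_n}(0)$, where $\omega|_n$ is the prefix of length $n$. We write $a\lesssim b$ if $a\leq Cb$ with $C$ independent of the words, sets, directions and frequencies involved, and $a\asymp b$ if $a\lesssim b\lesssim a$.

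The system is \emph{irreducible} if the $A_i$ preserve no proper non-zero subspace. It is \emph{strongly irreducible} if they preserve no finite union of such subspaces, and \emph{completely reducible} if $\R^d$ is a direct sum of invariant subspaces on which they act irreducibly. A planar system is \emph{dominated} if $\alpha_2(A_w)/\alpha_1(A_w)\lesssim\tau^{|w|}$ for some $\tau<1$.

Our first hypothesis is the existence of an ergodic $\sigma$-invariant probability measure $\mu_K$, the \emph{K\"aenm\"aki measure}, such that
\begin{equation}\label{G}\tag{G}
\mu_K([w])\asymp\varphi^s(A_w)\qquad\text{for all }w\in\Sigma_*.
\end{equation}
This holds for dominated planar systems, and also for all irreducible planar systems \cite{FK}. In $\R^d$ it holds if the exterior powers of orders $\lfloor s\rfloor$ and $\lceil s\rceil$ are both irreducible and one of them is strongly irreducible \cite{KM}. In particular, it holds whenever the $A_i$ generate a Zariski dense subgroup of $GL_d(\R)$.

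If $\alpha_m(A)>\alpha_{m+1}(A)$, let $V_m(A)$ be the span of the eigenvectors of $A^TA$ belonging to its $m$ largest eigenvalues. We call a subspace $V$ of dimension $m\in\{1,\dots,d-1\}$ a \emph{Furstenberg direction} if there are words $w_n$ with
\begin{equation}\label{eq:XF}
\frac{\alpha_{m+1}(A_{w_n})}{\alpha_m(A_{w_n})}\to0\qquad\text{and}\qquad V_m(A_{w_n})\to V.
\end{equation}
Let $X_F$ be the set of Furstenberg directions, of all dimensions. For dominated planar systems this is the set used in \cite{Ba}, see Section~\ref{sec:dom}. It is empty only when $\alpha_1(A_w)/\alpha_d(A_w)$ is bounded, that is, when the maps are similarities for some inner product. Let $\proj_V$ be the orthogonal projection onto $V$ and $\lambda_V$ the Lebesgue measure on $V$. For $\dim V=m$, put
\[
S(V)=\begin{cases}
\displaystyle\int\cH^{s-m}_\infty\big(X\cap\proj_V^{-1}(t)\big)\,d\lambda_V(t)&\text{if }m<s,\\[2mm]
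\cH^s_\infty(\proj_V(X))&\text{if }m\geq s.
\end{cases}
\]
The integrand is upper semi-continuous because $X$ is compact.

\begin{theorem}\label{thm:main}
Let $\Phi$ be an affine IFS on $\R^d$ with affinity dimension $s\in(0,d]$ which satisfies \eqref{G}. Then the following are equivalent, where (b) and (c) are omitted if $X_F$ is empty:
\begin{enumerate}[(a)]
\item $\cH^s(X)>0$;
\item $S(V)>0$ for some $V\in X_F$;
\item $\inf_{V\in X_F}S(V)>0$;
\item $\pi_*\mu_K(B(x,r))\lesssim r^s$ for all $x\in\R^d$ and $r>0$;
\item $\cH^s(E)\asymp\cH^s_\infty(E)\asymp\pi_*\mu_K(E)$ for all Borel sets $E\subseteq X$.
\end{enumerate}
\end{theorem}

For dominated planar systems with $s>1$, the equivalence of (a)--(d) is \cite[Theorem~1.1]{Ba}. For dominated planar systems with $s\leq1$, the content of projections was studied in \cite{BKY}.

In higher dimensions, irreducibility does not imply \eqref{G}. It does imply the weaker condition
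\begin{equation}\label{B}\tag{B}
\sup_{n\geq1}\sum_{|w|=n}\varphi^s(A_w)<\infty,
\end{equation}
see Lemma~\ref{lem:B}. A $\sigma$-invariant probability measure $\mu$ is an \emph{equilibrium state} if
\begin{equation}\label{eq:eq}
\lim_{n\to\infty}\frac1n\sum_{|w|=n}\mu([w])\log\frac{\varphi^s(A_w)}{\mu([w])}=0.
\end{equation}
The limit exists and is at most $0$ for every invariant measure \cite{Ka}.

\begin{theorem}\label{thm:general}
Let $\Phi$ be an affine IFS on $\R^d$ with affinity dimension $s\in(0,d]$. Suppose that $\Phi$ is irreducible, or completely reducible, or more generally satisfies \eqref{B}. Then $\cH^s(X)<\infty$. Moreover, $\cH^s(X)>0$ if and only if there is an ergodic equilibrium state $\mu$ such that $\pi_*\mu(B(x,r))\lesssim r^s$ for all $x\in\R^d$ and $r>0$.
\end{theorem}

Condition \eqref{B} can fail for reducible systems, for instance when all the $A_i$ equal one Jordan block. We do not treat such systems.

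The conditions above involve all scales, so they are hard to verify. Our next theorem involves only the first level of the construction and the value of $s$. A \emph{multicone} is a proper subset of $\RP$ which is a finite union of closed intervals. It is \emph{strongly invariant} if $A_i^T\cC\subseteq\cC^o$ for all $i$. A planar system is dominated if and only if it has a strongly invariant multicone \cite{BoG}.

\begin{theorem}\label{thm:crit}
Let $\Phi$ be a planar affine IFS with the SSC, affinity dimension $s\in(3/2,2)$, and a strongly invariant multicone $\cC$. Suppose that the sets $A_i^T\cC$ are pairwise disjoint or, more generally, that
\begin{equation}\label{eq:crit}
\sup_{V\in\RP}\ \sum_{i:\,V\in A_i^T\cC}\|A_i|V^\perp\|^{2s-3}<1.
\end{equation}
Then $0<\cH^s(X)<\infty$, and the measures $(\proj_V)_*\pi_*\mu_K$, $V\in X_F$, have uniformly bounded densities.
\end{theorem}

Disjointness of the cones is one of the hypotheses of Hueter and Lalley \cite{HL}, who worked in dimension less than $1$. We do not know whether the threshold $3/2$ is optimal.

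\begin{corollary}\label{cor:open}
There is a non-empty open set of planar affine IFSs, each of which is strongly irreducible and dominated, satisfies the SSC, and has
\[
0<\cH^s(X)<\infty\qquad\text{and}\qquad\dim_{\rm A}X=\dim_{\rm H}X=s>3/2,
\]
where $\dim_{\rm A}$ is the Assouad dimension.
\end{corollary}

This answers the question of \cite{BKY} mentioned above. Theorem~\ref{thm:crit} also provides explicit measures satisfying the bounded density hypothesis of Batsis, K\"aenm\"aki and Kempton \cite[Theorem~1.3]{BKK}, who list the construction of such examples as an open problem. For related recent results on the absolute continuity of all projections of certain self-affine measures, see Algom, Rodriguez Hertz and Wang \cite{ARW}.

With random translations one can go below $3/2$.

\begin{theorem}\label{thm:ae}
Let $\{A_i\}_{i\in\cA}$ be dominated $2\times2$ matrices with $\|A_i\|<1/2$ and affinity dimension $s\in(1,2)$. Suppose that for some $\epsilon>0$
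\begin{equation}\label{eq:ae}
\sum_{w\in\Sigma_*}\alpha_1(A_w)^{-1-\epsilon}\alpha_2(A_w)^{2(s-1)}<\infty.
\end{equation}
Then $0<\cH^s(X)<\infty$ for Lebesgue almost every $(t_i)_{i\in\cA}$ for which the SSC holds.
\end{theorem}

Results of this kind for triangular matrices are in \cite[Section~4]{Ba} and \cite{BKK}. As in those papers, the averaging over translations follows Feng and Feng \cite{FF}.

\subsection{Examples}

For $N\geq28$ and $0<a\leq1/(10N)$, define
\begin{equation}\label{eq:family}
f_i(x,y)=\Big(\frac x3+3iay,\ ay+\frac i{2N}\Big),\qquad i=1,\dots,N,
\end{equation}
and put $s_{N,a}=1+\log(N/3)/\log(1/a)$. This number takes every value in $(1,2)$.

\begin{example}\label{ex:explicit}
Let $a>9/N^2$, for instance $N=100$ and $a=1/1000$. Add to \eqref{eq:family} the map
\[
f_0(x,y)=\big(a(8x-3y)+\tfrac12,\ ax+\tfrac34\big).
\]
Then $\{f_0,\dots,f_N\}$, and every IFS sufficiently close to it, has all the properties listed in Corollary~\ref{cor:open}.
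\end{example}

\begin{example}\label{ex:ae}
Let $N$ and $a$ be arbitrary. For all linear parts close to those of \eqref{eq:family}, and almost all translations close to those of \eqref{eq:family}, we have $0<\cH^s(X)<\infty$. Here $s$ is close to $s_{N,a}$, and generic such linear parts are strongly irreducible.
\end{example}

B\'ar\'any \cite[Theorem~1.3]{Ba} showed that, for dominated systems with $s>1$ and a separation condition weaker than the SSC, $\cH^s(X)>0$ is equivalent to a uniform bound on the densities of $(\proj_V)_*\pi_*\mu_K$ over $V\in X_F$. He asked whether the separation condition can be dropped, and whether one direction $V$ suffices. Both answers are negative.

For the first question, take the four maps $(x,y)\mapsto((x+j)/2,\pm y/8)$ with $j\in\{0,1\}$. Here $s=4/3$, the only Furstenberg direction is the $x$-axis, and $\pi_*\mu_K$ is the length measure on $X=[0,1]\times\{0\}$. The second question is settled by the next example.

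\begin{example}\label{ex:onedir}
Let $q=600$. For integers $0\leq j<q/3$ and $0\leq l<q^2/2$, let $b(j,l)=0$ if $j=0$, and let $b(j,l)\in\{0,\dots,q-1\}$ be the residue of $l$ modulo $q$ otherwise. The maps
\[
f_{j,l}(x,y)=\Big(\frac{x+3j}q+\frac{b(j,l)\,y}{q^2},\ \frac{y+2l}{q^2}\Big)
\]
form a dominated IFS with the SSC and $s\in(1,2)$. The set $X_F$ is an interval, and $(\proj_V)_*\pi_*\mu_K$ has bounded density for Lebesgue almost every $V\in X_F$. Nevertheless, $\cH^s(X)=0$.
\end{example}

The examples are verified in Section~\ref{sec:examples}.

\section{Preliminaries}

Balls are open, and $k=\lceil s\rceil-1$, so that $k<s\leq k+1$.

\subsection{Covers and Frostman measures}

A finite Borel measure $\nu$ on $\R^d$ is \emph{$s$-Frostman} if $\nu(B(x,r))\lesssim r^s$ for all $x$ and $r$. Such a measure satisfies the mass distribution principle
\begin{equation}\label{eq:mdp}
\nu(E)\lesssim\cH^s_\infty(E)\qquad\text{for all Borel sets }E.
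\end{equation}
Conversely, by Frostman's lemma \cite[Theorem~8.8]{Ma}, every compact set of positive $\cH^s$-measure carries an $s$-Frostman probability measure.

A rectangular box $Q$ with sides $\ell_1\geq\dots\geq\ell_d$ is covered by at most $2^k\ell_1\cdots\ell_k\ell_{k+1}^{-k}$ cubes of side $\ell_{k+1}$. Hence
\begin{equation}\label{eq:box}
\cH^s_\infty(Q)\lesssim\ell_1\cdots\ell_k\,\ell_{k+1}^{s-k}.
\end{equation}
By the singular value decomposition, this gives Falconer's estimates
\begin{equation}\label{eq:ell}
\cH^s_\infty\big(f_w(B(x,r))\big)\lesssim\varphi^s(A_w)r^s\qquad\text{and}\qquad\cH^s_\infty(f_w(X))\lesssim\varphi^s(A_w).
\end{equation}
The cubes used in the second estimate have diameter $\lesssim\|A_w\|$.

\begin{lemma}\label{lem:upper}
If \eqref{B} holds, then $\cH^s(X)<\infty$. If \eqref{G} holds, then $\cH^s(E)\lesssim\pi_*\mu_K(E)$ for all Borel sets $E\subseteq X$.
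\end{lemma}

\begin{proof}
For the first claim, sum \eqref{eq:ell} over $|w|=n$ and let $n\to\infty$. For the second, fix $n$ and $\epsilon>0$. By outer regularity, $\pi^{-1}(E)$ is covered by disjoint cylinders $[w]$ with $|w|\geq n$ and total measure at most $\pi_*\mu_K(E)+\epsilon$. The corresponding sets $f_w(X)$ cover $E$. Apply \eqref{eq:ell} and \eqref{G}, and let $n\to\infty$ and $\epsilon\to0$.
\end{proof}

\subsection{Equilibrium states}

Let $\Psi\colon\Sigma_*\to(0,\infty)$ be submultiplicative, with pressure $P(\Psi)=\lim_n\frac1n\log\sum_{|w|=n}\Psi(w)$. It is \emph{quasimultiplicative} if there is a finite set $F\subset\Sigma_*$ such that $\max_{v\in F}\Psi(wvw')\gtrsim\Psi(w)\Psi(w')$ for all $w,w'$. We use three known results.

\begin{enumerate}[(E1)]
\item A submultiplicative and quasimultiplicative $\Psi$ admits an ergodic invariant probability measure $\mu$ with $\mu([w])\asymp e^{-|w|P(\Psi)}\Psi(w)$. This is due to Feng \cite{Fe}; see also \cite[Section~2]{BM}.
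\item The function $\varphi^s$ has finitely many ergodic equilibrium states, and every equilibrium state is a convex combination of them \cite[Theorem~1]{BM}.
\item If $(B_i)_{i\in\cA}$ and $(B_i')_{i\in\cA}$ are irreducible tuples of invertible linear maps and $\beta,\beta'\geq0$, then $\|B_w\|^\beta\|B_w'\|^{\beta'}$ is comparable to the maximum of finitely many submultiplicative and quasimultiplicative functions of $w$ \cite[Theorem~4]{BM}.
\end{enumerate}

\begin{lemma}\label{lem:B}
Condition \eqref{B} holds if \eqref{G} holds, or if $\Phi$ is completely reducible.
\end{lemma}

\begin{proof}
The first case is clear. In the second, write $\varphi^s(A)=\|\wedge^kA\|^{k+1-s}\|\wedge^{k+1}A\|^{s-k}$. By Chevalley's theorem, tensor powers of a completely reducible real representation are completely reducible. So both exterior powers split into irreducible blocks. By (E3), $\varphi^s(A_w)$ is therefore comparable to the maximum of finitely many submultiplicative and quasimultiplicative functions $\Psi$. Each has $P(\Psi)\leq0$, and (E1) gives $\sum_{|w|=n}\Psi(w)\asymp e^{nP(\Psi)}\leq1$.
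\end{proof}

\subsection{The K\"aenm\"aki measure of a dominated system}\label{sec:dom}

In this subsection $d=2$, $1<s<2$, and $\cC$ is a strongly invariant multicone. We identify a subset of $\RP$ with the corresponding cone in $\R^2\setminus\{0\}$. Put
\[
\cC_1=\bigcup_{i\in\cA}A_i^T\cC,\qquad\cD=\bigcup_{i\in\cA}A_i\{W\in\RP:W^\perp\notin\cC^o\}.
\]
Both sets are compact and non-empty, and $\cC_1\subseteq\cC^o$. Since $A_i^T(A_iW)^\perp=W^\perp$, strong invariance shows that no line in $\cD$ is orthogonal to a line in $\cC$. Consequently $A_i\cD\subseteq\cD$, and
\begin{equation}\label{eq:transv}
|\proj_W\xi|\asymp|\xi|\qquad\text{for }\xi\in\cC,\ W\in\cD.
\end{equation}
For every invertible $A$, the identity $\langle\xi,Ae\rangle=\langle A^T\xi,e\rangle$ gives
\begin{equation}\label{eq:dual}
\|A|W\|\cdot|\proj_{AW}\xi|=|\proj_W(A^T\xi)|.
\end{equation}
By \eqref{eq:transv} and \eqref{eq:dual}, $\|A_w|W\|\asymp\|A_w^T|V\|$ for all $V\in\cC$ and $W\in\cD$. As $\cC$ contains two distinct lines, we recover the standard estimate
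\begin{equation}\label{eq:norm}
\|A_w|W\|\asymp\|A_w^T|V\|\asymp\alpha_1(A_w)\qquad\text{for }V\in\cC,\ W\in\cD.
\end{equation}

This has two consequences. First, $\alpha_1(A_{ww'})\asymp\alpha_1(A_w)\alpha_1(A_{w'})$, so \eqref{G} holds by (E1). Second, for $V\in\cC$ the angle between $A_w^TV$ and $V_1(A_w)$ is $\lesssim\alpha_2(A_w)/\alpha_1(A_w)$. Hence $X_F=\bigcap_n\bigcup_{|w|=n}A_w^T\cC\subseteq\cC_1$, which is the definition used in \cite{Ba}.

\begin{lemma}\label{lem:zeta}
There is a Borel probability measure $\zeta$ on $\Sigma\times\cD$, depending only on the linear parts, such that for every bounded Borel function $F$
\begin{equation}\label{eq:zeta}
\int F\,d\zeta=\sum_{i\in\cA}\int F(i\omega,A_iW)\,|\det A_i|^{s-1}\|A_i|W\|^{2-s}\,d\zeta(\omega,W).
\end{equation}
Moreover, $\zeta(E\times\cD)\asymp\mu_K(E)$ for all Borel sets $E\subseteq\Sigma$.
\end{lemma}

\begin{proof}
Let $\cL F(\omega,W)$ be the sum over $i$ of the integrands on the right of \eqref{eq:zeta}. Then $\cL$ is a positive operator on $C(\Sigma\times\cD)$ with $\cL1>0$. By the Schauder--Tychonoff theorem, there are a probability measure $\zeta$ and $\varrho>0$ with $\cL^*\zeta=\varrho\zeta$. Since $\varphi^s(A)=|\det A|^{s-1}\alpha_1(A)^{2-s}$, iteration and \eqref{eq:norm} give
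\[
\varrho^{|w|}\zeta([w]\times\cD)=\int|\det A_w|^{s-1}\|A_w|W\|^{2-s}\,d\zeta\asymp\varphi^s(A_w)\asymp\mu_K([w]).
\]
Summing over $|w|=n$ gives $\varrho^n\asymp1$, so $\varrho=1$. Both claims follow.
\end{proof}

\section{Characterisation of positive measure}

We take any Frostman measure on $X$, lift it to $\Sigma$, and average it along the shift, as in the Krylov--Bogolyubov construction. The point is that under \eqref{B} the shift preserves the Frostman bound, uniformly in time.

\begin{proposition}\label{prop:average}
Suppose that \eqref{B} holds and $\cH^s(X)>0$. Then there is a $\sigma$-invariant probability measure $\mu$ such that $\pi_*\mu$ is $s$-Frostman and $\mu([w])\lesssim\varphi^s(A_w)$ for all $w\in\Sigma_*$.
\end{proposition}

\begin{proof}
Let $\nu$ be an $s$-Frostman probability measure on $X$. Since $\pi$ is a continuous surjection of compact metric spaces, there is a probability measure $\eta$ on $\Sigma$ with $\pi_*\eta=\nu$, see \cite[Theorem~1.20]{Ma}. For $|w|=n$ and $E\subseteq\R^d$ we have
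\begin{equation}\label{eq:incl}
[w]\cap\sigma^{-n}\pi^{-1}(E)\subseteq\pi^{-1}(f_w(E)).
\end{equation}
By \eqref{eq:mdp}, \eqref{eq:ell} and \eqref{B}, it follows that, uniformly in $n$,
\[
\pi_*\sigma^n_*\eta(B(x,r))\leq\sum_{|w|=n}\nu\big(f_w(B(x,r))\big)\lesssim r^s\sum_{|w|=n}\varphi^s(A_w)\lesssim r^s.
\]
In the same way, using submultiplicativity,
\[
\sigma^n_*\eta([w'])\leq\sum_{|w|=n}\nu(f_{ww'}(X))\lesssim\sum_{|w|=n}\varphi^s(A_w)\varphi^s(A_{w'})\lesssim\varphi^s(A_{w'}).
\]
Let $\mu$ be a weak$^*$ accumulation point of $\frac1n\sum_{j=1}^n\sigma^j_*\eta$. It is $\sigma$-invariant. The sets $\pi^{-1}(B(x,r))$ and $[w']$ are open, so both bounds pass to $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Condition \eqref{B} holds by Lemma~\ref{lem:B}, so $\cH^s(X)<\infty$ by Lemma~\ref{lem:upper}. The ``if'' part is \eqref{eq:mdp}.

Suppose that $\cH^s(X)>0$, and let $\mu$ be given by Proposition~\ref{prop:average}. Since $\mu([w])\lesssim\varphi^s(A_w)$, the limit in \eqref{eq:eq} is non-negative. So $\mu$ is an equilibrium state. By (E2), there are an ergodic equilibrium state $\mu'$ and $c>0$ with $\mu\geq c\mu'$. Then $\pi_*\mu'$ is $s$-Frostman.
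\end{proof}

To reach the slices, we magnify the K\"aenm\"aki measure on more and more eccentric cylinders. In the limit, the Frostman bound for balls becomes a bound for product sets of any shape. Magnifications of this kind are used for weak tangents of planar sets in \cite{BKY}.

\begin{lemma}\label{lem:blowup}
Suppose that \eqref{G} holds and $\pi_*\mu_K$ is $s$-Frostman. Then for every $V\in X_F$, of dimension $m$, there is a probability measure $\nu_V$ on $X$ with the following property. If $D\subset V$ is a ball of radius $\rho$ and $D'\subset V^\perp$ is a ball of radius $r$, then
\begin{equation}\label{eq:product}
\nu_V(D+D')\lesssim\begin{cases}\rho^mr^{s-m}&\text{if }m<s,\\ \rho^s&\text{if }m\geq s.\end{cases}
\end{equation}
The implicit constant does not depend on $V$.
\end{lemma}

\begin{proof}
Take $w_n$ as in \eqref{eq:XF}, and define probability measures on $X$ by
\[
\nu_n(E)=\frac{\mu_K\big([w_n]\cap\sigma^{-|w_n|}\pi^{-1}(E)\big)}{\mu_K([w_n])}.
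\]
By \eqref{eq:incl}, \eqref{eq:mdp} and \eqref{G},
\begin{equation}\label{eq:nun}
\nu_n(E)\lesssim\frac{\cH^s_\infty(A_{w_n}E)}{\varphi^s(A_{w_n})}.
\end{equation}
After passing to a subsequence, $\nu_n$ converges weakly to a probability measure $\nu_V$ on $X$.

Fix $E=D+D'$ and write $V_n=V_m(A_{w_n})$. Since $V_n\to V$, for large $n$ the set $E$ lies in the sum of a ball of radius $2\rho$ in $V_n$ and a ball of radius $2r$ in $V_n^\perp$. Thus $A_{w_n}E$ lies in a rectangular box with sides
\[
4\rho\alpha_1,\ \dots,\ 4\rho\alpha_m,\ 4r\alpha_{m+1},\ \dots,\ 4r\alpha_d,\qquad\text{where }\alpha_j=\alpha_j(A_{w_n}).
\]
As $\alpha_{m+1}/\alpha_m\to0$, this list is non-increasing for large $n$. If $m<s$, then $m\leq k$, and \eqref{eq:box} bounds the content of the box by a constant times $\varphi^s(A_{w_n})\rho^mr^{s-m}$. If $m\geq s$, then $m\geq k+1$, and the bound is a constant times $\varphi^s(A_{w_n})\rho^s$. Since $E$ is open, $\nu_V(E)\leq\liminf_n\nu_n(E)$, and \eqref{eq:product} follows from \eqref{eq:nun}.
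\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a)$\Rightarrow$(d). The measure $\mu$ of Proposition~\ref{prop:average} satisfies $\mu\lesssim\mu_K$ by \eqref{G}. As $\mu$ is invariant and $\mu_K$ is ergodic, $\mu=\mu_K$.

(d)$\Rightarrow$(e)$\Rightarrow$(a). By \eqref{eq:mdp} and Lemma~\ref{lem:upper},
\[
\pi_*\mu_K(E)\lesssim\cH^s_\infty(E)\leq\cH^s(E)\lesssim\pi_*\mu_K(E),
\]
which is (e). Taking $E=X$ in (e) gives (a).

(d)$\Rightarrow$(c). Let $V\in X_F$ have dimension $m$, and let $\nu_V$ be given by Lemma~\ref{lem:blowup}. If $m\geq s$, take $D'\supseteq\proj_{V^\perp}(X)$ in \eqref{eq:product}. This shows that $(\proj_V)_*\nu_V$ is $s$-Frostman, with a uniform constant, so $S(V)\gtrsim1$.

Now let $m<s$. By \eqref{eq:product}, for every ball $D'\subset V^\perp$ of radius $r$,
\begin{equation}\label{eq:ac}
\nu_V(E+D')\lesssim r^{s-m}\lambda_V(E)\qquad\text{for all Borel sets }E\subseteq V.
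\end{equation}
Taking $D'$ large, we see that $(\proj_V)_*\nu_V\ll\lambda_V$. So we may disintegrate $\nu_V=\int\nu_{V,t}\,d\lambda_V(t)$, where $\nu_{V,t}$ is a finite measure carried by $X_t=X\cap\proj_V^{-1}(t)$. Apply \eqref{eq:ac} to the countably many balls $D'$ with rational radius and centre in a fixed countable dense set. For almost every $t$, we get $\nu_{V,t}(t+D')\lesssim r^{s-m}$ for all of these balls at once. Hence $\nu_{V,t}(X_t)\lesssim\cH^{s-m}_\infty(X_t)$ for almost every $t$. Integration gives $1\lesssim S(V)$, uniformly in $V$.

(c)$\Rightarrow$(b) is trivial.

(b)$\Rightarrow$(a). It suffices to recall Marstrand's argument for $S(V)\lesssim\cH^s_\infty(X)$. If $m\geq s$, this holds because $\proj_V$ is $1$-Lipschitz. If $m<s$ and compact sets $U_j$ cover $X$, then
\[
S(V)\leq\sum_j(\operatorname{diam}U_j)^{s-m}\lambda_V(\proj_V(U_j))\lesssim\sum_j(\operatorname{diam}U_j)^s.\qedhere
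\]
\end{proof}

\section{Sufficient conditions in the plane}

We return to the setting of Section~\ref{sec:dom}. For $\xi\in\cC$, define
\[
G(\xi)=\int|\proj_W\xi|^{2-s}e^{-\ii\langle\xi,\pi(\omega)\rangle}\,d\zeta(\omega,W),\qquad g(\xi)=|\xi|^{s-2}G(\xi).
\]
Let $G_i(\xi)$ be the same integral taken over $[i]\times\cD$. Although $\mu_K$ need not be a Bernoulli measure, \eqref{eq:zeta} and \eqref{eq:dual} give an exact equation with constant weights:
\begin{equation}\label{eq:refine}
G=\sum_{i\in\cA}G_i,\qquad G_i(\xi)=|\det A_i|^{s-1}e^{-\ii\langle\xi,t_i\rangle}G(A_i^T\xi).
\end{equation}

For a unit vector $v\in\cC$, let $\mu_v$ be the image of $|\proj_Wv|^{2-s}\,d\zeta(\omega,W)$ under the map $(\omega,W)\mapsto\pi(\omega)$. By \eqref{eq:transv} and Lemma~\ref{lem:zeta},
\begin{equation}\label{eq:muv}
\mu_v\asymp\pi_*\mu_K\quad\text{uniformly in }v,\qquad\text{and}\qquad g(rv)=\int e^{-\ii r\langle v,x\rangle}\,d\mu_v(x)\quad\text{for }r\neq0.
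\end{equation}
So on each line $V\in\cC$, the function $g$ is the Fourier transform of a measure comparable to $(\proj_V)_*\pi_*\mu_K$. Note also that $|g|\leq1$.

\subsection{From Fourier decay to positive measure}

\begin{lemma}\label{lem:trace}
Let $\cU\subset\RP$ be open with $\cC_1\subseteq\cU\subseteq\cC$, and suppose that
\begin{equation}\label{eq:energy}
\int_\cU|g(\xi)|^2|\xi|^\beta\,d\xi<\infty.
\end{equation}
\begin{enumerate}[(i)]
\item If $\beta>0$, then $(\proj_V)_*\pi_*\mu_K$ has bounded density for almost every $V\in\cU$.
\item If $\beta>1$, then these densities exist and are uniformly bounded over all $V\in\cC_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\epsilon>0$ and a unit vector $v\in\cC$, put $J_\epsilon(v)=\int_1^\infty|g(rv)|^2r^{1+\epsilon}\,dr$. Since $g(-\xi)=\overline{g(\xi)}$, the Cauchy--Schwarz inequality gives
\[
\int_\R|g(rv)|\,dr\leq2+2\big(J_\epsilon(v)/\epsilon\big)^{1/2}.
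\]
By \eqref{eq:muv} and Fourier inversion, the right-hand side bounds the density of the projection of $\pi_*\mu_K$ onto the span of $v$, up to a constant factor. In polar coordinates, \eqref{eq:energy} shows that $J_\beta(v)<\infty$ for almost every $v\in\cU$. This proves (i).

For (ii), write $\beta=1+2\epsilon$. Put $v_\theta=(\cos\theta,\sin\theta)$ and $g_r(\theta)=g(rv_\theta)$. Fix an integer $M$ with $2M\epsilon>2+\epsilon$. By \eqref{eq:transv} and the boundedness of $X$, differentiation under the integral sign gives $|g_r^{(M)}(\theta)|\lesssim r^M$ for $r\geq1$ and $v_\theta\in\cU$.

Choose $\ell_0>0$ such that $\cU$ contains the closed $\ell_0$-neighbourhood of $\cC_1$. Let $v_{\theta_0}\in\cC_1$ and $0<\ell\leq\ell_0$, and let $P$ be the Taylor polynomial of $g_r$ at $\theta_0$ of degree $M-1$. Then $|g_r-P|\lesssim(r\ell)^M$ on $[\theta_0,\theta_0+\ell]$. All norms on the polynomials of degree less than $M$ are equivalent, so after rescaling we get
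\[
|g_r(\theta_0)|^2=|P(\theta_0)|^2\lesssim\frac1\ell\int_{\theta_0}^{\theta_0+\ell}|P|^2\,d\theta\lesssim\frac1\ell\int_\cU|g_r|^2\,d\theta+(r\ell)^{2M}.
\]
Take $\ell=\ell_0r^{-1-\epsilon}$, multiply by $r^{1+\epsilon}$ and integrate over $r\geq1$. This gives
\[
J_\epsilon(v_{\theta_0})\lesssim\int_\cU|g(\xi)|^2|\xi|^{1+2\epsilon}\,d\xi+\int_1^\infty r^{1+\epsilon-2M\epsilon}\,dr,
\]
which is finite and independent of $\theta_0$.
\end{proof}

The next lemma is a special case of \cite[Theorem~1.3]{Ba}. We include the short argument.

\begin{lemma}\label{lem:ssc}
If the SSC holds and the measures $(\proj_V)_*\pi_*\mu_K$, $V\in\cC_1$, have uniformly bounded densities, then $0<\cH^s(X)<\infty$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:upper} and \eqref{eq:mdp}, it is enough to show that $\nu=\pi_*\mu_K$ is $s$-Frostman. Let $B$ be a ball of radius $r$. Since $\nu$ has no atoms, we may assume that $B$ contains two points of $X$. Let $w$ be the longest word with $B\cap X\subseteq f_w(X)$. Then $B$ meets $f_{wi}(X)$ and $f_{wj}(X)$ for some $i\neq j$, so $\alpha_2(A_w)\lesssim r$ by the SSC.

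The map $\pi$ is injective, and $\mu_K([ww'])\lesssim\varphi^s(A_w)\mu_K([w'])$ for all $w'$. Hence $\nu(B)\lesssim\varphi^s(A_w)\,\nu(f_w^{-1}(B))$. Fix a unit vector $v\in\cC_1$, and let $V\in\cC_1$ be the span of $A_w^Tv$. For $y,y'\in f_w^{-1}(B)$ we have $|\langle A_w^Tv,y-y'\rangle|\leq2r$. By \eqref{eq:norm}, the set $\proj_V(f_w^{-1}(B))$ therefore has diameter $\lesssim r/\alpha_1(A_w)$. It follows that
\[
\nu(B)\lesssim\alpha_1(A_w)\alpha_2(A_w)^{s-1}\frac r{\alpha_1(A_w)}\lesssim r^s.\qedhere
\]
\end{proof}

\subsection{An energy estimate}

Under the SSC, the terms $G_i$ in \eqref{eq:refine} are almost orthogonal on $\cC$. This use of almost orthogonality to obtain Sobolev regularity is in the spirit of the work of Tsujii \cite{Ts} and Avila, Gou\"ezel and Tsujii \cite{AGT} on solenoidal attractors. For $\gamma\geq0$, put
\[
\Theta(\gamma)=\sup_{V\in\RP}\ \sum_{i:\,V\in A_i^T\cC}|\det A_i|^{2s-3}\left(\frac{\|A_i|V^\perp\|}{|\det A_i|}\right)^\gamma.
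\]

\begin{proposition}\label{prop:energy}
Suppose that the SSC holds and $\Theta(\gamma)<1$ for some $\gamma\geq0$. Then \eqref{eq:energy} holds with $\beta=\gamma+4-2s$, for some open $\cU$ with $\cC_1\subseteq\cU\subseteq\cC$.
\end{proposition}

\begin{proof}
Let $\psi\colon\RP\to[0,1]$ be smooth, supported in $\cC^o$, and equal to $1$ on an open set $\cU\supseteq\cC_1$. We regard $\psi$ as a function on $\R^2\setminus\{0\}$. Let $\chi\colon[0,\infty)\to[0,1]$ be smooth and non-increasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $R\geq1$, put
\[
K_R(\xi)=|\xi|^\gamma\psi(\xi)\chi(|\xi|/R),\qquad I(R)=\int|G|^2K_R\,d\xi=\sum_{i,j\in\cA}\int G_i\overline{G_j}\,K_R\,d\xi.
\]
Each $I(R)$ is finite. Since $|G(\xi)|^2|\xi|^\gamma=|g(\xi)|^2|\xi|^\beta$, it suffices to bound $I(R)$ uniformly in $R$.

Consider first a term with $i\neq j$. By Fubini's theorem, it is the integral, with respect to $\zeta\times\zeta$ over $(\omega,W)\in[i]\times\cD$ and $(\omega',W')\in[j]\times\cD$, of
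\begin{equation}\label{eq:osc}
\int p(\xi)\chi(|\xi|/R)e^{-\ii\langle\xi,z\rangle}\,d\xi,
\end{equation}
where
\[
z=\pi(\omega)-\pi(\omega'),\qquad p(\xi)=|\proj_W\xi|^{2-s}|\proj_{W'}\xi|^{2-s}|\xi|^\gamma\psi(\xi).
\]
The SSC gives $|z|\gtrsim1$. The function $p$ is homogeneous of degree $\beta>0$. By \eqref{eq:transv}, it is smooth away from the origin, and its derivatives of order $n$ are $\lesssim|\xi|^{\beta-n}$, uniformly in $W$ and $W'$.

Split \eqref{eq:osc} using $1=\chi(|\xi|)+(1-\chi(|\xi|))$. The first part is clearly bounded. The second is the Fourier transform at $z$ of
\[
p_R(\xi)=p(\xi)\big(1-\chi(|\xi|)\big)\chi(|\xi|/R).
\]
This is a smooth compactly supported function which vanishes for $|\xi|\leq1$. Fix $M$ with $2M>\beta+2$. Then $|\Delta^Mp_R(\xi)|\lesssim|\xi|^{\beta-2M}$ uniformly in $R$, and integration by parts gives
\[
|\widehat{p_R}(z)|\leq|z|^{-2M}\int|\Delta^Mp_R|\,d\xi\lesssim1.
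\]
Thus the terms with $i\neq j$ contribute at most a constant $C$ independent of $R$.

For the terms with $i=j$, use \eqref{eq:refine} and substitute $\eta=A_i^T\xi$:
\[
\int|G_i|^2K_R\,d\xi=|\det A_i|^{2s-3}\int_{A_i^T\cC}|G(\eta)|^2K_R\big((A_i^T)^{-1}\eta\big)\,d\eta.
\]
Let $\eta\in A_i^T\cC$ span the line $V$. Then $\psi(\eta)=1$. The formula for the inverse of a $2\times2$ matrix and the bound $\|A_i\|<1$ give
\[
|(A_i^T)^{-1}\eta|=\frac{\|A_i|V^\perp\|}{|\det A_i|}\,|\eta|\geq|\eta|.
\]
As $\chi$ is non-increasing, it follows that
\[
K_R\big((A_i^T)^{-1}\eta\big)\leq\left(\frac{\|A_i|V^\perp\|}{|\det A_i|}\right)^\gamma K_R(\eta).
\]
Summing over $i$, we obtain $I(R)\leq\Theta(\gamma)I(R)+C$. Hence $I(R)\leq C/(1-\Theta(\gamma))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
If the sets $A_i^T\cC$ are disjoint, then the left-hand side of \eqref{eq:crit} is at most $\max_i\|A_i\|^{2s-3}<1$. In general, \eqref{eq:crit} says that $\Theta(2s-3)<1$. For small $\epsilon>0$ we then have
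\[
\Theta(2s-3+\epsilon)\leq\Theta(2s-3)\max_i\alpha_2(A_i)^{-\epsilon}<1.
\]
Proposition~\ref{prop:energy} gives \eqref{eq:energy} with $\beta=1+\epsilon$. Now apply Lemma~\ref{lem:trace}(ii) and Lemma~\ref{lem:ssc}, and recall that $X_F\subseteq\cC_1$.
\end{proof}

\subsection{Typical translations}

\begin{proof}[Proof of Theorem~\ref{thm:ae}]
Write $\pi_t$ and $g_t$ to show the dependence on $t=(t_i)_{i\in\cA}$. The measure $\zeta$ does not depend on $t$. Let $\xi\in\cC$, and let $\omega\neq\omega'$ have longest common prefix $w$. Since $\pi_t(\omega)=\sum_{n\geq0}A_{\omega|_n}t_{\omega_{n+1}}$, we can write
\[
\langle\xi,\pi_t(\omega)-\pi_t(\omega')\rangle=\sum_{i\in\cA}\langle L_i,t_i\rangle,
\]
where
\[
L_i=\sum_{n\geq|w|}\Big(\mathbf 1_{\{\omega_{n+1}=i\}}A_{\omega|_n}^T\xi-\mathbf 1_{\{\omega'_{n+1}=i\}}A_{\omega'|_n}^T\xi\Big).
\]
Give $L=(L_i)_{i\in\cA}$ the norm $\|L\|=\sum_i|L_i|$, and put $\tau=\max_i\|A_i\|<1/2$. The term $n=|w|$ has norm $2|A_w^T\xi|$, and the term $n=|w|+j$ has norm at most $2\tau^j|A_w^T\xi|$. Together with \eqref{eq:norm}, this gives the transversality estimate of Falconer and Solomyak \cite{F88,So}:
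\[
\|L\|\geq2\,\frac{1-2\tau}{1-\tau}\,|A_w^T\xi|\gtrsim\alpha_1(A_w)|\xi|.
\]

Let $\phi\geq0$ be smooth and compactly supported on $\R^{2\#\cA}$, and fix $M>3+\epsilon$. By Lemma~\ref{lem:zeta}, the pairs with $\omega=\omega'$ are $\zeta\times\zeta$-null, and those with longest common prefix $w$ have measure $\lesssim\varphi^s(A_w)^2$. Expanding $|g_t|^2$ and using the rapid decay of $\widehat\phi$, we get
\[
\int|g_t(\xi)|^2\phi(t)\,dt\leq\iint|\widehat\phi(L)|\,d\zeta\,d\zeta\lesssim\sum_{w\in\Sigma_*}\frac{\varphi^s(A_w)^2}{(1+\alpha_1(A_w)|\xi|)^M}.
\]
Therefore
\[
\int\!\!\int_{\cC}|g_t(\xi)|^2|\xi|^{1+\epsilon}\,d\xi\,\phi(t)\,dt\lesssim\sum_{w\in\Sigma_*}\varphi^s(A_w)^2\alpha_1(A_w)^{-3-\epsilon},
\]
which is the series in \eqref{eq:ae}. So for almost every $t$, \eqref{eq:energy} holds with $\cU=\cC^o$ and $\beta=1+\epsilon$. Lemma~\ref{lem:trace}(ii) and Lemma~\ref{lem:ssc} finish the proof.
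\end{proof}

\section{Verification of the examples}\label{sec:examples}

We label the line spanned by $(1,u)$ by its slope $u$. The SSC and the strong invariance of a given multicone are open conditions, and the affinity dimension depends continuously on the matrices \cite{FS}.

Suppose that $A$ has real eigenvalues of different moduli. A finite $A$-invariant family of lines is fixed pointwise by a power of $A$, so it consists of eigenlines of $A$. Hence a planar system is strongly irreducible as soon as it contains matrices of this kind with no common eigenline. This condition is also open.

\subsection{Strongly irreducible examples}

The map $f_i$ in \eqref{eq:family} sends $[0,1]^2$ into $[0,1]\times[\frac i{2N},\frac i{2N}+a]$. These strips are disjoint subsets of $[0,1]^2$, so the SSC holds. The matrix $A_i^T$ acts on slopes by $u\mapsto9ia+3au$. It sends $\cC=\{|u|\leq1\}$ onto $[9ia-3a,9ia+3a]$, and these intervals are disjoint subsets of $(0,1)$. By \eqref{eq:norm}, $\alpha_1(A_w)\asymp3^{-|w|}$, and so $\alpha_2(A_w)\asymp a^{|w|}$. The affinity dimension of \eqref{eq:family} thus solves $Na^{s-1}=3$, and equals $s_{N,a}$.

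\begin{proof}[Verification of Example~\ref{ex:explicit} and proof of Corollary~\ref{cor:open}]
The map $f_0$ sends $[0,1]^2$ into $[0,1]\times[\frac34,\frac34+a]$, which misses the other strips. The matrix $A_0^T$ acts on slopes by $u\mapsto-3/(8+u)$, so it sends $\cC$ onto $[-\frac37,-\frac13]$. Thus the enlarged system has the SSC, and the images of $\cC$ are disjoint and lie in $\cC^o$. Its affinity dimension is at least $s_{N,a}$, which exceeds $3/2$ because $a>9/N^2$. It is less than $2$, because $\sum_i|\det A_i|=Na/3+3a^2<1$.

The eigenvalues of $A_0$ are $(4\pm\sqrt{13})a$, and those of $A_1$ and $A_2$ are $1/3$ and $a$. The only common eigenline of $A_1$ and $A_2$ is the $x$-axis, which $A_0$ does not preserve. So the system is strongly irreducible.

All of these properties persist under small perturbations, and Theorem~\ref{thm:crit} gives $0<\cH^s(X)<\infty$. Finally, by \cite[Corollary~1.1]{Ba}, a dominated planar system with the SSC, $s>1$ and $\cH^s(X)>0$ has $\dim_{\rm A}X=s$.
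\end{proof}

\begin{proof}[Verification of Example~\ref{ex:ae}]
The matrices in \eqref{eq:family} satisfy $\|A_i\|^2\leq\frac19+\frac9{100}+a^2<\frac14$. Fix a small $\delta>0$. For a small enough perturbation, the norms stay below $1/2$, the multicone $\cC$ stays strongly invariant, $|\det A_i|\leq a/3+\delta$, and the first coordinate of $A_i^T(1,u)$ is at least $1/3-\delta$ for $|u|\leq1$. Hence
\[
\alpha_1(A_w)\gtrsim(1/3-\delta)^{|w|}\qquad\text{and}\qquad\alpha_2(A_w)\lesssim\Big(\frac{a/3+\delta}{1/3-\delta}\Big)^{|w|}.
\]
So the series in \eqref{eq:ae} is dominated by a geometric series. As $\delta$, $\epsilon$ and the size of the perturbation tend to $0$, its ratio tends to $3Na^{2(s_{N,a}-1)}=27/N<1$. Theorem~\ref{thm:ae} therefore applies. For a generic perturbation, $A_1$ and $A_2$ have no common eigenline, so the system is strongly irreducible.
\end{proof}

\subsection{Bounded density in almost every direction}

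\begin{proof}[Verification of Example~\ref{ex:onedir}]
The map $f_{j,l}$ sends $[0,1]^2$ into
\[
\Big[\frac{3j}q,\frac{3j+2}q\Big]\times\Big[\frac{2l}{q^2},\frac{2l+1}{q^2}\Big].
\]
These rectangles are disjoint subsets of $[0,1]^2$, so the SSC holds. The transposed linear part acts on slopes by $u\mapsto(b(j,l)+u)/q$, and $b$ takes every value in $\{0,\dots,q-1\}$. Hence $\cC=\{-1\leq u\leq2\}$ is strongly invariant and $X_F=\{0\leq u\leq1\}$.

There are $N=q^3/6$ maps, with $\alpha_1(A_w)\asymp q^{-|w|}$ and $\alpha_2(A_w)\asymp q^{-2|w|}$. So $\mu_K$ is the uniform Bernoulli measure, and $s$ is determined by $q^{4-2s}=6$. In particular, $1<s<2$.

Each value of $b$ is taken at most $q^2/2+q^2/6=2q^2/3$ times. Each slope lies in at most four of the intervals $[(b-1)/q,(b+2)/q]$. Every determinant equals $q^{-3}$, and $q^{-3(2s-3)}=216q^{-3}$. Therefore
\[
\Theta(0)\leq4\cdot\frac{2q^2}3\cdot\frac{216}{q^3}=\frac{576}q<1.
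\]
Proposition~\ref{prop:energy} gives \eqref{eq:energy} with $\beta=4-2s>0$. By Lemma~\ref{lem:trace}(i), the measure $(\proj_V)_*\pi_*\mu_K$ has bounded density for almost every $V\in X_F$.

On the other hand, let $r=q^{-2n}$. Each of the $(q^2/2)^n$ maps $f_{0,0}^n\circ f_{0,l_1}\circ\dots\circ f_{0,l_n}$ sends $[0,1]^2$ into $[0,r]^2$. Hence
\[
\pi_*\mu_K([0,r]^2)\geq(q^2/2)^nN^{-2n}=(18q^{-4})^n=3^nr^s.
\]
So condition (d) of Theorem~\ref{thm:main} fails, and $\cH^s(X)=0$.
\end{proof}

\end{document}
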